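\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\famm}[2]{({#1}\mid{#2})}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}
\newcommand{\fin}[1]{[{#1}]^{<\omega}}
\newcommand{\ol}[1]{\overline{{#1}}}
\newcommand{\es}{\varnothing}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAP}{\mathsf{MA}(\aleph_1;\text{precaliber }\aleph_1)}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\otp}{otp}

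\title{Large ladders of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of F.~Wehrung provides an atomistic lattice of
cardinality~$\aleph_2$, with finite principal ideals and at most three lower
covers for each element, under either of two hypotheses: (1)~Martin's Axiom
for~$\aleph_1$ dense sets and posets of precaliber~$\aleph_1$, (2)~the
existence of a gap-$1$ morass. We give a short proof of this theorem, in which
the lattice is a family of finite subsets of~$\omega_2$. No lattices are
amalgamated. The morass serves only to label pairs of ordinals by finite sets,
and the lattice is then given by an explicit formula. The same formula yields a
short proof of L.~Notaro's theorem on the existence of ladders under square
principles.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A \emph{$k$-ladder} is a lattice whose principal ideals are finite and whose
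elements have at most~$k$ lower covers each. Such lattices serve as index sets
for direct limits: in building a diagram over a $2$-ladder, one never has to
amalgamate more than two objects at a time (see Dobbertin~\cite{Dobb}, or
Gr\"atzer, Lakser, and Wehrung~\cite{GLW}). Ditor~\cite{Dito} proved that a
$k$-ladder has at most~$\aleph_{k-1}$ elements and that this bound is attained
for $k=2$. He asked whether it is attained for $k=3$.

The main result of Wehrung \cite[Theorems~7.9 and~9.1]{Wehr} states that
\emph{if either $\MAP$ holds or there is a gap-$1$ morass, then there is an
atomistic $3$-ladder of cardinality~$\aleph_2$}. Notaro later obtained
$k$-ladders of cardinality~$\aleph_{k-1}$ from square principles~\cite{NotSq}
and in Cohen extensions~\cite{NotMax}. He also proved that no $3$-ladder of
cardinality~$\aleph_2$ exists after a Mahlo cardinal is L\'evy collapsed
to~$\omega_2$~\cite{NotSol}. The paper~\cite{NotMax} revisits the argument from
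Martin's Axiom. For the morass, we know of no proof other than the original one.

That proof attaches a countable normed $3$-ladder to each countable level of the
morass. At a successor level, two copies of the current lattice are amalgamated
with the help of an auxiliary $2$-ladder of pairs, after which the joins, the
norm, and the lower covers are checked case by case \cite[Section~8]{Wehr}. At a
limit level, one forms a direct limit of lattices.

The present paper proves both halves of Wehrung's theorem (cf.
Theorems~\ref{T:MA} and~\ref{T:Morass}) without this machinery. Our lattices are
families of finite sets closed under intersection, so there is no ordering to
define and no join to compute, and one lemma on lower covers serves for both
halves (cf. Lemma~\ref{L:Layers}). The main new point is what we carry along the
morass: a sequence of finite-to-one maps, whose values are finite sets, and any
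two of which agree once finitely many elements are deleted from all their values.
Such sequences are amalgamated by a one-line formula (cf.~\eqref{Eq:New}).
Another one-line formula (cf.~\eqref{Eq:Ball}) turns the final sequence into a
$3$-ladder. As a by-product, we recover the ladders that Notaro obtains from
squares (cf. Corollary~\ref{C:Square}).

Several ingredients are due to others. Lemma~\ref{L:Layers} extends the argument
of \cite[Lemma~6.4]{Wehr}, and it is close to Notaro's treatment of
quasi-products in~\cite{NotSq}. Lemma~\ref{L:Recursion} is the recursion of Ditor
and Wehrung, written for sets. Section~\ref{S:MA} is a condensed form of known
arguments: it produces Wehrung's skeletons, and it does so by Cohen forcing, as in
\cite[Section~3]{NotMax}. Our coherent sequences, and the balls that we draw from
them, are modelled on Todorcevic's coherent sequences and subadditive
functions~\cite{Todo}; ordinal-valued functions of the latter kind were obtained
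from morasses by Morgan~\cite{Morg}. What we believe to be new is the use of the
set-valued coherence of Definition~\ref{D:Coherent} to build ladders, and the
resulting proof from a morass.

\section{Basic concepts}\label{S:Basic}

We write~$\fin{X}$ for the set of finite subsets of~$X$, and~$\triangle$ for
symmetric difference. The domain and the range of a map~$f$ are~$\dom f$
and~$\rng f$, and~$f[A]$ is the image of a set~$A$. A map is
\emph{finite-to-one} if it takes each value finitely often. Finite sets count as
countable, and limit ordinals are nonzero.

A \emph{lower cover} of an element~$a$ of a poset is a maximal element of
$\setm{x}{x<a}$. A lattice with zero is \emph{atomistic} if all its elements are
joins of atoms.

A poset~$P$ has \emph{precaliber~$\aleph_1$} if each uncountable subset of~$P$
contains an uncountable set all of whose finite subsets have lower bounds
in~$P$. A set $D\subseteq P$ is \emph{dense} if each element of~$P$ lies above
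an element of~$D$. The axiom $\MAP$ says that, given at most~$\aleph_1$ dense
subsets of a nonempty poset of precaliber~$\aleph_1$, some filter meets them all.
We shall also use the $\Delta$-Lemma \cite[Theorem~9.18]{Jech}: among uncountably
many finite sets, there are uncountably many whose pairwise intersections are all
equal to one set, the \emph{root}.

\section{Simplified morasses}\label{S:Morass}

By Velleman~\cite{Vell}, a gap-$1$ morass, that is, an $(\omega_1,1)$-morass,
exists if and only if a \emph{simplified} one does (see also Devlin
\cite[Section~VIII.4]{Devl}). As in~\cite{Wehr}, we start from the latter. It
consists of nonzero ordinals~$\theta_\nu$, for $\nu\leq\omega_1$, and of
sets~$\cF_{\mu,\nu}$ of strictly increasing maps $\theta_\mu\to\theta_\nu$, for
$\mu<\nu\leq\omega_1$. We need the following parts of the definition.
\begin{itemize}
\item[(M0)] $\theta_0$ is finite, $\theta_\nu$ is countable for $\nu<\omega_1$,
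and $\theta_{\omega_1}=\omega_2$.

\item[(M1)] For $\mu<\eta<\nu$, the members of~$\cF_{\mu,\nu}$ are exactly the
maps $k\circ h$ with $h\in\cF_{\mu,\eta}$ and $k\in\cF_{\eta,\nu}$.

\item[(M2)] For $\nu<\omega_1$, the ordinal~$\theta_{\nu+1}$ is the union of
three consecutive intervals $R<S<S'$ with $\theta_\nu=R\cup S$, and
$\cF_{\nu,\nu+1}=\set{\id,f}$, where~$f$ fixes~$R$ pointwise and maps~$S$
onto~$S'$.

\item[(M3)] If~$\lambda$ is a limit ordinal and $h_i\in\cF_{\mu_i,\lambda}$ for
$i<2$, then there are~$\nu$ with $\mu_0,\mu_1<\nu<\lambda$, a map
$k\in\cF_{\nu,\lambda}$, and maps $h'_i\in\cF_{\mu_i,\nu}$ such that
$h_i=k\circ h'_i$ for $i<2$.

\item[(M4)] If~$\lambda$ is a limit ordinal, then each element
of~$\theta_\lambda$ lies in the range of a member of~$\cF_{\mu,\lambda}$, for
some $\mu<\lambda$.
\end{itemize}
In the situation of~(M3), we say that~$h_i$ \emph{factors through}~$k$. By
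applying~(M4), then~(M3) finitely many times, and then~(M1), we get the
following.
\begin{itemize}
\item[($*$)] Let $\lambda\leq\omega_1$ be a limit ordinal and let
$F\in\fin{\theta_\lambda}$. For all large enough $\nu<\lambda$, there is
$k\in\cF_{\nu,\lambda}$ with $F\subseteq\rng k$. We may also require that a map
$h\in\cF_{\mu,\lambda}$, given in advance, factor through~$k$.
\end{itemize}

\section{Ladders and layers}\label{S:Layers}

Throughout the paper, $n$ is a positive integer.

\begin{definition}\label{D:Family}
An \emph{$n$-family} is a set of finite sets, closed under binary intersections,
in which each member has at most~$n$ lower covers with respect to inclusion. A
subset of~$\fin{X}$ is \emph{cofinal} if each finite subset of~$X$ is contained
in one of its members. An \emph{$n$-ladder on~$X$} is a cofinal $n$-family
$\cL\subseteq\fin{X}$ that contains~$\es$ and all singletons.
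\end{definition}

If~$\cL$ is an $n$-ladder on~$X$, then each $F\in\fin{X}$ is contained in a
least member~$\ol{F}$ of~$\cL$. So~$\cL$ is a lattice, with meet $A\cap B$ and
join $\ol{A\cup B}$, and each member of~$\cL$ is the join of its singletons.
Hence \emph{an $n$-ladder on an infinite set~$X$ is an atomistic $n$-ladder of
cardinality~$|X|$}.

Let~$r$ be a map from~$X$ to the ordinals, and put
$X_\xi:=\setm{x\in X}{r(x)\leq\xi}$. The \emph{truncations} of $A\in\fin{X}$ are
the sets $A\cap X_\xi$, for $\xi\in r[A]$. The \emph{$\xi$th layer} of
$\cL\subseteq\fin{X}$ consists of the nonempty $A\in\cL$ with $\max r[A]=\xi$.

\begin{lemma}\label{L:Layers}
Suppose that $\cL\subseteq\fin{X}$ contains~$\es$, is closed under truncation,
and has only $n$-families as layers. Then~$\cL$ is an $(n+1)$-family.
\end{lemma}

\begin{proof}
Let $A,B\in\cL$ with $A\cap B\neq\es$, and put $\xi:=\max r[A\cap B]$. Both
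$A\cap X_\xi$ and $B\cap X_\xi$ lie in the $\xi$th layer, hence so does their
intersection, which is $A\cap B$.

Now let~$A$ be any member of a layer, say the $\xi$th. The set
$A^-:=\setm{x\in A}{r(x)<\xi}$ is empty or a truncation of~$A$, so it belongs
to~$\cL$. At most~$n$ lower covers of~$A$ lie in the $\xi$th layer. Any other
lower cover is contained in~$A^-$, and thus equal to~$A^-$.
\end{proof}

\begin{lemma}\label{L:Recursion}
Let~$\kappa$ be an infinite cardinal. If every $(n+1)$-ladder on a set of
cardinality at most~$\kappa$ contains a cofinal $n$-family, then there is an
$(n+1)$-ladder on~$\kappa^+$.
\end{lemma}

\begin{proof}
By recursion on $\gamma<\kappa^+$, we choose cofinal $n$-families
$\cG_\gamma\subseteq\fin{\gamma}$ such that
\[
\es\in\cG_\gamma\subseteq\cK_\gamma:=\set{\es}\cup
\setm{A\cup\set{\beta}}{\beta<\gamma\text{ and }A\in\cG_\beta}\,.
\]
Suppose this done below $\gamma\leq\kappa^+$, and take $r:=\id$. By induction,
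$\cK_\gamma$ is closed under truncation. It is cofinal in~$\fin{\gamma}$, it
contains all singletons, and its $\beta$th layer is a copy of~$\cG_\beta$. By
Lemma~\ref{L:Layers}, it is an $(n+1)$-ladder on~$\gamma$. If $\gamma=\kappa^+$,
we are done. Otherwise the assumption provides~$\cG_\gamma$, because an
$n$-family remains one when~$\es$ is added to it.
\end{proof}

A cofinal family of finite subsets of a countable set contains a cofinal chain,
and a chain of finite sets is a $1$-family. So we obtain Ditor's result.

\begin{corollary}\label{C:Ditor}
There is a $2$-ladder on~$\omega_1$.
\end{corollary}

\section{Getting a large $3$-ladder from generic enumerations}\label{S:MA}

\begin{theorem}[Wehrung]\label{T:MA}
Under $\MAP$, there is an atomistic $3$-ladder of cardinality~$\aleph_2$.
\end{theorem}

\begin{proof}
Let~$\cK$ be a $3$-ladder on a nonempty set $X=\setm{x_\xi}{\xi<\omega_1}$,
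listed with repetitions allowed. By Lemma~\ref{L:Recursion}, it suffices to find
a cofinal $2$-family $\cG\subseteq\cK$.

Let~$X_\xi$ be the union of the sets $\ol{F}\in\cK$, for finite
$F\subseteq\setm{x_\eta}{\eta\leq\xi}$. The sets~$X_\xi$ are countable and
increasing, so they are the sets associated in Section~\ref{S:Layers} with
$r(x):=\min\setm{\xi}{x\in X_\xi}$. As the union defining~$X_\xi$ is directed,
$A\cap X_\xi$ has the form $A\cap\ol{F}$ for each $A\in\cK$. Hence~$\cK$ is
closed under truncation.

Let~$P$ consist of the maps~$p$, with finite domain contained in~$\omega_1$, such
that each~$p(\xi)$ is a finite sequence of elements of~$X_\xi$. Put $q\leq p$ if
$q(\xi)$ is defined and extends~$p(\xi)$ for all $\xi\in\dom p$. Only countably
many members of~$P$ have a given domain. So, by the $\Delta$-Lemma, each
uncountable subset of~$P$ has uncountably many members whose domains meet
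pairwise in one root, on which they all agree. The union of finitely many of
these is a lower bound for them. Thus~$P$ has precaliber~$\aleph_1$.

For $F\in\fin{X}$, let~$D_F$ be the set of all $p\in P$ for which some
$A\in\cK$ containing~$F$ satisfies
\[
\xi\in\dom p\quad\text{and}\quad\rng p(\xi)=A\cap X_\xi\,,
\qquad\text{for all }\xi\in r[A]\,.
\]
This set is dense. Indeed, given $p\in P$, pick $A\in\cK$ containing~$F$ and all
entries of all~$p(\xi)$. For each $\xi\in r[A]$, prolong~$p(\xi)$, or the empty
sequence if~$p(\xi)$ is undefined, to a list of $A\cap X_\xi$.

Let~$G$ be a filter meeting every~$D_F$. Each
$\cC_\xi:=\setm{\rng p(\xi)}{p\in G,\ \xi\in\dom p}$ is a chain, and the family
\[
\cG:=\setm{A\in\cK}{A\cap X_\xi\in\cC_\xi\text{ for all }\xi\in r[A]}
\]
is cofinal. It contains~$\es$, it is closed under truncation, and its $\xi$th
layer is contained in~$\cC_\xi$. By Lemma~\ref{L:Layers}, it is a $2$-family.
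\end{proof}

\section{Coherent sequences}\label{S:Coherent}

Let~$\kappa$ be an infinite cardinal. Two maps~$u$ and~$v$ with values
in~$\fin{\kappa}$ \emph{agree modulo~$s$} if
\[
u(\xi)\setminus s=v(\xi)\setminus s\,,\qquad
\text{for all }\xi\in\dom u\cap\dom v\,.
\]
They are \emph{close} if they agree modulo some $s\in\fin{\kappa}$. Two maps that
are close on each of finitely many sets are close on the union of these sets.

\begin{definition}\label{D:Coherent}
A sequence of maps $d_\beta\colon\beta+1\to\fin{\kappa}$, for $\beta<\theta$, is
\emph{coherent} if the maps are finite-to-one and pairwise close. We call it a
sequence \emph{of length~$\theta$ over~$\kappa$}.
\end{definition}

\begin{lemma}\label{L:StepUp}
If there are an $n$-ladder~$\cK$ on~$\kappa$ and a coherent sequence
$\famm{d_\beta}{\beta<\theta}$ over~$\kappa$, then there is an $(n+1)$-ladder
on~$\theta$.
\end{lemma}

\begin{proof}
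We may assume that $d_\beta(\xi)$ is empty exactly when $\xi=\beta$, as coherence
is preserved if we add~$0$ to all values and then reset each~$d_\beta(\beta)$
to~$\es$. For $\beta<\theta$ and $s\in\cK$, define the \emph{ball}
\begin{equation}\label{Eq:Ball}
B_\beta(s):=
\setm{\alpha\leq\beta}{d_\alpha\text{ and }d_\beta\text{ agree modulo }s}\,.
\end{equation}
Let~$\cL$ consist of~$\es$ and all balls.

The largest element of~$B_\beta(s)$ is~$\beta$. If $\alpha\in B_\beta(s)$, then
evaluating at~$\alpha$ gives $d_\beta(\alpha)\subseteq s$. Hence~$B_\beta(s)$ is
finite, and $B_\beta(\es)=\set{\beta}$. As the maps are pairwise close and~$\cK$
is cofinal, $\cL$ is cofinal in~$\fin{\theta}$. Moreover,
\[
B_\beta(s)\cap(\alpha+1)=B_\alpha(s)\,,\qquad\text{for all }\alpha\in B_\beta(s)\,,
\]
so~$\cL$ is closed under truncation for $r:=\id$. By Lemma~\ref{L:Layers}, it
remains to see that each layer $\setm{B_\beta(s)}{s\in\cK}$ is an $n$-family.

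Agreement modulo~$s$ means that~$s$ contains all the sets
$d_\alpha(\xi)\mathbin{\triangle}d_\beta(\xi)$. Therefore
$B_\beta(s)\cap B_\beta(t)=B_\beta(s\cap t)$. Write a given member of the layer
as~$B_\beta(s)$ with $s\in\cK$ minimal, and let~$B_\beta(t)$ be one of its lower
covers in the layer. Then $s\cap t\neq s$, so $s\cap t$ is contained in a lower
cover~$s'$ of~$s$ in~$\cK$. By the minimality of~$s$,
\[
B_\beta(t)=B_\beta(s\cap t)\subseteq B_\beta(s')\subsetneq B_\beta(s)\,.
\]
Hence $B_\beta(t)=B_\beta(s')$, and there are at most~$n$ choices for~$s'$.
\end{proof}

For sequences of countable length, a single map witnesses coherence.

\begin{lemma}\label{L:OneMap}
Let $0<\theta<\omega_1$. A sequence of maps
$d_\beta\colon\beta+1\to\fin{\kappa}$, for $\beta<\theta$, is coherent if and
only if some finite-to-one map $g\colon\theta\to\fin{\kappa}$ is close to
every~$d_\beta$.
\end{lemma}

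\begin{proof}
Suppose that each~$d_\beta$ agrees with such a~$g$ modulo a finite set~$s_\beta$.
Then~$d_\alpha$ and~$d_\beta$ agree modulo $s_\alpha\cup s_\beta$. Also,
$d_\beta(\xi)=t$ implies that $g(\xi)\subseteq t\cup s_\beta$, which holds for
only finitely many~$\xi$.

Conversely, let the sequence be coherent. Write
$\theta=\setm{\beta_i}{i<\omega}$ and put
\[
g(\xi):=d_{\beta_i}(\xi)\cup\set{i}\,,\qquad
\text{where }i\text{ is least such that }\xi\leq\beta_i\,.
\]
On the domain of~$d_{\beta_j}$, only the finitely many cases $i\leq j$ occur,
so~$g$ is close to~$d_{\beta_j}$. If $g(\xi)=t$, then
$d_{\beta_i}(\xi)\subseteq t$ for some $i\in t\cap\omega$, which leaves finitely
many possibilities for~$\xi$.
\end{proof}

\section{Getting a coherent sequence from a morass}\label{S:MorCoh}

\begin{theorem}[Wehrung]\label{T:Morass}
If there is an $(\omega_1,1)$-morass, then there is an atomistic $3$-ladder of
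cardinality~$\aleph_2$.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:Ditor} and Lemma~\ref{L:StepUp}, it suffices to find a
coherent sequence of length~$\omega_2$ over~$\omega_1$. Fix a simplified morass
as in Section~\ref{S:Morass}. By recursion on $\nu\leq\omega_1$, we define
coherent sequences $\famm{d^\nu_\beta}{\beta<\theta_\nu}$ over~$\omega_1$ such
that, for all $\mu<\nu$ and $h\in\cF_{\mu,\nu}$:
\begin{itemize}
\item[(a)] $d^\nu_{h(\beta)}(h(\xi))=d^\mu_\beta(\xi)$ whenever
$\xi\leq\beta<\theta_\mu$;

\item[(b)] if $\xi<\alpha\leq\beta$, with $\alpha,\beta\in\rng h$ and
$\xi\notin\rng h$, then $d^\nu_\alpha(\xi)=d^\nu_\beta(\xi)$, and this set meets
the interval $[\mu,\nu)$.
\end{itemize}
The sequence obtained for $\nu=\omega_1$ is the one we want. As~$\theta_0$ is
finite, we may start with $d^0_\beta(\xi):=\es$.

\smallskip
\emph{From~$\nu$ to~$\nu+1$.} Let $R$, $S$, $S'$, and~$f$ be as in~(M2). By
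Lemma~\ref{L:OneMap}, some finite-to-one map
$g\colon\theta_\nu\to\fin{\omega_1}$ is close to every~$d^\nu_\beta$.
Condition~(a), for~$\id$ and for~$f$, prescribes $d^{\nu+1}_\beta(\xi)$
when~$\xi$ and~$\beta$ both lie in $R\cup S$ or both lie in $R\cup S'$. There is
no conflict, because~$f$ fixes~$R$ pointwise. For the remaining pairs, put
\begin{equation}\label{Eq:New}
d^{\nu+1}_\beta(\xi):=g(\xi)\cup\set{\nu}\,,\qquad
\text{for }\xi\in S\text{ and }\beta\in S'\,.
\end{equation}
Extend~$g$ to~$\theta_{\nu+1}$ by setting $g(f(\xi)):=g(\xi)$ for $\xi\in S$. It
remains finite-to-one, and it is close to every~$d^{\nu+1}_\beta$. This is clear
for $\beta<\theta_\nu$; for $\beta\in S'$, it holds on $R\cup S'$ by~(a) and
on~$S$ by~\eqref{Eq:New}. By Lemma~\ref{L:OneMap}, the new sequence is coherent.

Condition~(b) is vacuous for~$\id$, and it holds for~$f$ by~\eqref{Eq:New}. For
$\mu<\nu$, each $h\in\cF_{\mu,\nu+1}$ has the form $k\circ h'$ with
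$k\in\set{\id,f}$ and $h'\in\cF_{\mu,\nu}$, so it satisfies~(a). It
satisfies~(b) as well: if $\xi\notin\rng k$, use~(b) for~$k$; otherwise, use~(a)
for~$k$ and~(b) for~$h'$.

\smallskip
\emph{At a limit ordinal~$\lambda$.} Given $\xi\leq\beta<\theta_\lambda$,
use~($*$) to pick $\mu<\lambda$ and $h\in\cF_{\mu,\lambda}$ with
$\xi,\beta\in\rng h$, and define $d^\lambda_\beta(\xi)$ by~(a). Any two choices
of~$h$ factor through a common map~$k$ by~(M3), and by~(a) below~$\lambda$ they
give the same value as~$k$ does. Hence~(a) holds at~$\lambda$. To get~(b), factor
$h=k\circ h'$ with $\xi\in\rng k$ by~($*$), then use~(a) for~$k$ and~(b)
for~$h'$.

To verify coherence, let $\alpha\leq\beta<\theta_\lambda$ and
$t\in\fin{\omega_1}$. By~($*$), there are $\mu<\lambda$ with
$t\cap[\mu,\lambda)=\es$ and $h\in\cF_{\mu,\lambda}$ with
$\alpha,\beta\in\rng h$. On~$\rng h$, the maps~$d^\lambda_\alpha$
and~$d^\lambda_\beta$ are close and~$d^\lambda_\beta$ takes the value~$t$
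finitely often, by~(a) and coherence at level~$\mu$. Off~$\rng h$, the two maps
coincide on their common domain and~$d^\lambda_\beta$ never takes the value~$t$,
by~(b). So the sequence at level~$\lambda$ is coherent.
\end{proof}

Both halves of Wehrung's theorem are now proved. Morasses exist in the
constructible universe~$\mathbf{L}$, and they exist whenever~$\omega_2$ is not
inaccessible in~$\mathbf{L}$ (see Devlin \cite[Chapter~VIII]{Devl}). So, as
in~\cite{Wehr}, a $3$-ladder of cardinality~$\aleph_2$ is consistent with~$\ZFC$,
and if there is none, then~$\omega_2$ is inaccessible in~$\mathbf{L}$.

\section{Getting a coherent sequence from a square}\label{S:Square}

We end with a second application of Lemma~\ref{L:StepUp}, on which nothing above
depends. Jensen's principle~$\square_\kappa$ provides, for each limit ordinal
$\beta<\kappa^+$, a closed unbounded set $C_\beta\subseteq\beta$ of order type
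$\otp C_\beta\leq\kappa$, such that $C_\lambda=C_\beta\cap\lambda$ for each limit
point $\lambda<\beta$ of~$C_\beta$.

\begin{proposition}\label{P:Square}
If~$\square_\kappa$ holds, then there is a coherent sequence of
length~$\kappa^+$ over~$\kappa$.
\end{proposition}

\begin{proof}
Put $C_{\beta+1}:=\set{\beta}$. Define $d_\beta(\beta):=\es$ and, recursively,
\[
d_\beta(\xi):=\set{\otp(C_\beta\cap\xi)}\cup d_{\min(C_\beta\setminus\xi)}(\xi)\,,
\qquad\text{for }\xi<\beta\,.
\]
This is the set of entries of Todorcevic's sequence $\rho_0(\xi,\beta)$,
see~\cite{Todo}.

We claim that for each limit ordinal $\lambda\leq\beta$, the maps~$d_\beta$
and~$d_\lambda$ are close on a nonempty final segment of~$\lambda$. We use
induction on~$\beta$, the case $\beta=\lambda$ being trivial. If
$C_\beta\cap\lambda$ is unbounded in~$\lambda$, then it equals~$C_\lambda$, so
the two maps coincide on~$\lambda$. Otherwise, put
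$\gamma:=\min(C_\beta\setminus\lambda)$. Then
$d_\beta(\xi)=\set{\otp(C_\beta\cap\lambda)}\cup d_\gamma(\xi)$ for all large
$\xi<\lambda$, and the induction hypothesis applies to~$\gamma$.

If~$d_\alpha$ and~$d_\beta$ were not close, then the least ordinal on which they
are not close would be a limit ordinal $\lambda\leq\min\set{\alpha,\beta}$,
contradicting the claim. Suppose next that~$d_\beta$ is constant on a strictly
increasing sequence $\famm{\xi_i}{i<\omega}$, with supremum~$\lambda$. By the
claim, the union of the sets~$d_\lambda(\xi_i)$ is finite. But it contains all
the ordinals $\otp(C_\lambda\cap\xi_i)$, of which there are infinitely many.
\end{proof}

Starting from Corollary~\ref{C:Ditor} and applying Lemma~\ref{L:StepUp}
repeatedly, we get the lower finite case of \cite[Theorem~3]{NotSq}, with
atomistic witnesses.

\begin{corollary}[Notaro]\label{C:Square}
Let $k\geq3$. If~$\square_{\omega_m}$ holds for $1\leq m\leq k-2$, then there is
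an atomistic $k$-ladder of cardinality~$\aleph_{k-1}$.
\end{corollary}

\end{document}
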